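# A short proof of the Perron–Frobenius theorem for compact operators with an irreducible super-commutant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a nonzero positive compact operator on a Banach lattice. N. Gao proved that if the super left- or right-commutant of $K$ is ideal irreducible, then $K$ has a Perron–Frobenius structure and commutes with every operator that semi-commutes with it. We give a short proof of the full theorem by establishing commutation first. It follows in a few lines from the Leibniz rule and an arbitrary pair of positive eigenvectors of $K$ and $K^*$. The spectral structure then follows from a volume argument. The proof treats both super-commutants at once and uses no reducibility theorem for semigroups and no Jordan-form asymptotics.

## 1. Introduction

Let $X$ be a real Banach lattice. All operators are bounded and linear. For vectors, functionals and operators, $x>0$ means $x\ge0$ and $x\neq0$.

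A vector $u>0$ is *quasi-interior* if the ideal it generates is dense. A positive operator or functional that vanishes at such a vector is therefore zero. A functional $\varphi$ is *strictly positive* if $\varphi(x)>0$ for all $x>0$. A family of positive operators is *ideal irreducible* if its only common invariant closed ideals are $\{0\}$ and $X$.

Two operators $T,K$ *semi-commute* if $TK\ge KT$ or $TK\le KT$. The *super right-commutant* and *super left-commutant* of $K$ are
$$[K\rangle=\{S\ge0: SK\ge KS\},\qquad \langle K]=\{S\ge0: SK\le KS\}.$$

**Theorem** (Gao [5, Theorem 3.1 and Lemma 2.4]). *Let $K>0$ be compact, and suppose that $[K\rangle$ or $\langle K]$ is ideal irreducible. Then $r(K)>0$. Scale $K$ so that $r(K)=1$, let $P$ be the spectral projection for $\{\lambda\in\sigma(K):|\lambda|=1\}$, and let $d=\operatorname{rank}P$.*

1. *There are disjoint positive vectors $x_1,\dots,x_d$ and disjoint positive functionals $x_1^*,\dots,x_d^*$ with $P=\sum_i x_i^*\otimes x_i$ and $x_i^*(x_j)=\delta_{ij}$.*
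2. *$K$ permutes the $x_i$, and $K^*$ permutes the $x_i^*$. For some $m\ge1$, $K^{mn}\to P$ in norm as $n\to\infty$.*
3. *There are a quasi-interior point $u$ and a strictly positive functional $\varphi$ with $Ku=u$ and $K^*\varphi=\varphi$.*
4. *For all $x>0$ and $x^*>0$, the sequences $\|K^nx\|$ and $\|K^{*n}x^*\|$ are bounded above and bounded away from zero. In particular, their $n$-th roots tend to $1$.*
5. *Every operator semi-commuting with $K$ commutes with $K$. In particular, $[K\rangle=\langle K]=L_+(X)\cap\{K\}'$.*
6. *If $S>0$ commutes with $K$, there are $\lambda_S\ge0$, $x>0$ and $x^*>0$ with $Sx=\lambda_Sx$ and $S^*x^*=\lambda_Sx^*$.*

### Previous work

The only proof of the full theorem that I know is Gao's. It has four main ingredients.

- **A reducibility theorem.** Drnovšek [2], building on Turovskii [13], proved that a semigroup of positive compact quasinilpotent operators is ideal reducible. Gao uses this to get $r(K)>0$, and again to exclude the nilpotent case below.
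- **An asymptotic dichotomy.** Either some powers of $K$ converge to $P$, or some rescaled powers converge to a nonzero nilpotent operator. This is due to Radjavi [11] and Gao–Troitsky [6], and is proved by Jordan decomposition and recurrence.
- **An auxiliary lattice structure on $PX$.** Gao applies the description of positive matrices with positive inverses to this structure, and then rescales to remove the weights.
- **Two strict-positivity arguments** for $P$ and $P^*$, one for each super-commutant.

Commutation is then deduced from this structure.

Related results have other proofs. When a single irreducible operator semi-commutes with $K$, Gao also obtains commutation from a comparison theorem for spectral radii [5, Corollary 3.5]. Drnovšek [3] uses such a comparison theorem to study positive commutators. Gao and Troitsky [6] obtain a permutation structure for commutative irreducible semigroups. The later work of Kandić and Šivic [7] uses Gao's commutation result as an input.

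### What is new

The contribution is the proof, which needs none of the four ingredients above. Its key step is the Lemma in Section 2: an irreducible super-commutant commutes with $K$ as soon as $K$ and $K^*$ have positive eigenvectors for a common eigenvalue. These eigenvectors need not be quasi-interior or strictly positive, and $K$ need not be compact or positive.

The Lemma gives assertions 3 and 5 before $P$ is examined at all. The remaining assertions reduce to the fact that a positive isometry of $\ell_1^d$ is a permutation. The inequality $r(K)>0$ is proved directly in Section 4 by the classical Lomonosov–Hilden method, for which I claim no novelty.

### Standard facts used

Besides elementary properties of Banach lattices, we use three textbook facts. None of them involves irreducibility or semi-commutation.

**(RS) Riesz–Schauder theory** [4, VII.3–4]. Let $K$ be compact with $r(K)=1$. Then $\ker(I-K)$ and $\ker(I-K^*)$ are finite-dimensional. The peripheral spectral projection $P$ is a real operator of finite nonzero rank, and it commutes with every operator that commutes with $K$. Moreover $\ker(I-K)\subseteq PX$, all complex eigenvalues of $K|_{PX}$ have modulus $1$, and $\|K^n(I-P)\|\to0$.

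**(KR) The weak Krein–Rutman theorem** [8]. If $A\ge0$ is compact and $r(A)>0$, there are $v>0$ and $f>0$ with $Av=r(A)v$ and $A^*f=r(A)f$. For nonnegative matrices this also holds when $r(A)=0$. A short proof is included in the appendix.

**(FD) Finite-dimensional lattices** [12, Corollary 1, p. 70]. A finite-dimensional vector sublattice of $X$ has a basis of disjoint positive vectors.

## 2. The commutation lemma

In this section $K$ is any operator on $X$. Let $\mathcal S$ be one of $[K\rangle$ and $\langle K]$, and assume that $\mathcal S$ is ideal irreducible. Put $D(T)=TK-KT$ in the first case and $D(T)=KT-TK$ in the second. In both cases
$$\mathcal S=\{S\ge0: D(S)\ge0\},\qquad D(ST)=D(S)T+S\,D(T).$$
Thus $\mathcal S$ contains $I$ and is closed under sums, products and positive multiples.

For $y>0$, the set
$$J_y=\{z\in X:\ |z|\le Sy\text{ for some }S\in\mathcal S\}$$
is therefore a nonzero $\mathcal S$-invariant ideal. By irreducibility, **$J_y$ is dense**. A positive operator or functional that vanishes on $\mathcal Sy$ vanishes on $J_y$. Hence:

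> $(*)$ If $y>0$, a positive operator or functional that vanishes on $\mathcal Sy$ is zero.

**Lemma.** *Suppose that $Kv=\lambda v$ and $K^*f=\lambda f$ for some $v>0$, $f>0$ and $\lambda\in\mathbb R$. Then every member of $\mathcal S$ commutes with $K$.*

*Proof.* For every operator $T$ we have $f(TKv)=\lambda f(Tv)=f(KTv)$, so $f(D(T)v)=0$. For $U,S,V\in\mathcal S$, the Leibniz rule gives
$$0=f\big(D(USV)v\big)=f\big(D(U)SVv\big)+f\big(UD(S)Vv\big)+f\big(USD(V)v\big).$$
All three terms are nonnegative, so the middle one is zero. Since $U$ is arbitrary and $f\ne0$, $(*)$ shows that the positive vector $D(S)Vv$ is zero. Since $V$ is arbitrary, $(*)$ now gives $D(S)=0$. ∎

## 3. Proof of assertions 1–6

Let $K>0$ be compact with $r(K)=1$, and let $\mathcal S$ be an ideal irreducible super-commutant of $K$.

### Step 1. Fixed vectors and commutation

By (KR), there are $v>0$ and $f>0$ with $Kv=v$ and $K^*f=f$. By the Lemma,
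$$\{Sv:S\in\mathcal S\}\subseteq\ker(I-K),\qquad \{S^*f:S\in\mathcal S\}\subseteq\ker(I-K^*).$$
Both kernels are finite-dimensional. From each of the two orbits, choose a finite subset with the same linear span as the orbit. Let $u$ and $\varphi$ be the respective sums of these subsets. Then $Ku=u$ and $K^*\varphi=\varphi$.

The ideal generated by $u$ contains each summand of $u$, hence $\mathcal Sv$, hence $J_v$. So $u$ is quasi-interior. If $y\ge0$ and $\varphi(y)=0$, then each summand of $\varphi$ vanishes at $y$. Hence $f(Sy)=0$ for all $S\in\mathcal S$, and $y=0$ by $(*)$. So $\varphi$ is strictly positive. This proves **assertion 3**.

If $T$ is any operator semi-commuting with $K$, choose the sign so that $C=\pm(TK-KT)\ge0$. Then $\varphi(Cu)=0$, so $Cu=0$, so $C=0$. This proves **assertion 5**. (This last observation is Gao's [5, Lemma 2.2].)

### Step 2. $K$ permutes a disjoint basis of $PX$

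Put $E=PX$. As is customary in Perron–Frobenius theory, consider the norm $\|x\|_1=\varphi(|x|)$. Let $B$ be the closed unit ball of $E$ in this norm. Since
$$\varphi(|Kx|)\le\varphi(K|x|)=\varphi(|x|),$$
we have $KB\subseteq B$.

By (RS), $|\det(K|_E)|=1$, so $KB$ and $B$ have the same volume in $E$. The open set $(\operatorname{int}B)\setminus KB$ thus has volume zero and is empty. Taking closures gives $KB=B$, so $K$ is an isometry of $(E,\|\cdot\|_1)$.

For $x\in E$, the positive vector $K|x|-|Kx|$ is consequently annihilated by $\varphi$. Hence
$$|Kx|=K|x|\qquad(x\in E).$$
Given $x\in B$, write $x=K^ny_n$ with $y_n\in B$. Then $|x|=K^n|y_n|$. Since $B$ is compact, the $y_n$ are bounded in $X$, and so
$$(I-P)|x|=K^n(I-P)|y_n|\longrightarrow0.$$
Thus $|x|\in E$, and $E$ is a vector sublattice of $X$.

By (FD), $E$ has a basis of disjoint positive vectors $x_1,\dots,x_d$, which we normalize by $\varphi(x_i)=1$. Then $\|\sum_i c_ix_i\|_1=\sum_i|c_i|$, so the extreme points of $B$ are the vectors $\pm x_i$. The isometry $K|_E$ permutes them. Since $K$ is positive,
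$$Kx_i=x_{\pi(i)}$$
for a permutation $\pi$ of $\{1,\dots,d\}$.

### Step 3. The remaining assertions

Let $m$ be the order of $\pi$. Then $K^{mn}=P+K^{mn}(I-P)\to P$. In particular, $P\ge0$ and $\sup_n\|K^n\|<\infty$.

Define $x_i^*\in X^*$ by $Px=\sum_i x_i^*(x)x_i$. These functionals satisfy $x_i^*(x_j)=\delta_{ij}$ and form a basis of $P^*X^*$. They are positive because $P\ge0$ and the $x_i$ are positive and disjoint.

For $i\ne j$, the positive functional $x_i^*\wedge x_j^*$ vanishes at every $x_k$. It therefore vanishes at the quasi-interior point $u\in E$, and so it is zero. Comparing coefficients in $PK=KP$ gives $K^*x^*_{\pi(i)}=x_i^*$. This proves **assertions 1 and 2**.

The upper bounds in **assertion 4** follow from $\sup_n\|K^n\|<\infty$. The lower bounds follow from
$$0<\varphi(x)=\varphi(K^nx)\le\|\varphi\|\,\|K^nx\|,\qquad 0<x^*(u)=(K^{*n}x^*)(u)\le\|u\|\,\|K^{*n}x^*\|.$$

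Finally, let $S>0$ commute with $K$, and hence with $P$. In the bases $(x_i)$ and $(x_i^*)$, the operators $S|_{PX}$ and $S^*|_{P^*X^*}$ are represented by the nonnegative matrix $M=(x_i^*(Sx_j))_{i,j}$ and its transpose. The matrix case of (KR) gives **assertion 6**, with $\lambda_S=r(M)$. ∎

## 4. The spectral radius is positive

It remains to justify the normalization $r(K)=1$. We use Hilden's form of Lomonosov's argument [9]. Its use in Banach lattices goes back to de Pagter [10]; see also [1, Chapter 10] and [2].

Let $K>0$ be compact, with $\mathcal S$ as above. Choose $a>0$ with $\|Ka\|>\|K\|$, so that $\|a\|>1$. Put
$$W=\{x\ge0:\|a-x\|\le1\}.$$
For $x\in W$ we have $\|Kx\|\ge\|Ka\|-\|K\|>0$. So every $y$ in the compact set $\overline{KW}$ satisfies $y>0$.

For such $y$, density of $J_y$ gives $z\in X$ and $S\in\mathcal S$ with $\|a-z\|<1$ and $|z|\le Sy$. Then $(a-Sy)^+\le|a-z|$. Hence the open sets
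$$\{y:\|(a-Sy)^+\|<1\},\qquad S\in\mathcal S,$$
cover $\overline{KW}$. Let $T\in\mathcal S$ be the sum of the operators belonging to a finite subcover. Then
$$\|a-(a\wedge TKx)\|=\|(a-TKx)^+\|<1\qquad(x\in W).$$

Thus $x\mapsto a\wedge TKx$ maps $W$ into itself. Iterating this map from $a$ gives vectors $w_n\in W$ with $w_n\le(TK)^na$. Moving factors past each other gives $(TK)^n\le T^nK^n$ if $KT\le TK$, and $(TK)^n\le K^nT^n$ if $TK\le KT$. In either case,
$$0<\|a\|-1\le\|w_n\|\le\|T\|^n\,\|K^n\|\,\|a\|.$$
Taking $n$-th roots and letting $n\to\infty$ yields $\|T\|\,r(K)\ge1$. This completes the proof of the Theorem. ∎

## 5. Remarks

**Peripherally Riesz operators.** Gao notes [5, Remark 3.11] that compactness can be replaced by the assumption that $r(K)>0$ and the peripheral spectrum is a spectral set with finite-dimensional spectral subspace. Our proof covers this case too. Section 4 is not needed, the conclusions of (RS) still hold, and the appendix proves (KR) for such operators. Section 3 then applies word for word.

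**One eigenvector is not enough in the Lemma.** An example from [5, Section 4] shows this. Let $L$ and $R$ be the left and right shifts on $\ell_2$. Then $Le_1=0$, and $L+R$ is an ideal irreducible member of $\langle L]$ that does not commute with $L$.

## Appendix: proof of (KR)

Scale $A$ so that $r(A)=1$. Then $\|A^n\|\ge1$ for all $n$. For $0<t<1$, put $R_t=\sum_{n\ge0}t^nA^n$. Positivity gives $R_t^2\ge(n+1)t^nA^n$, so $\|R_t\|^2\ge(n+1)t^n$ for every $n$. Hence $\|R_t\|\to\infty$ as $t\uparrow1$.

Choose $t_j\uparrow1$ and positive unit vectors $y_j$ with $\|R_{t_j}y_j\|\to\infty$, and put $z_j=R_{t_j}y_j/\|R_{t_j}y_j\|$. Then $(I-t_jA)z_j\to0$, and so $z_j-Az_j\to0$. Since $A$ is compact, a subsequence of $(z_j)$ converges. Its limit is a positive unit vector fixed by $A$. The same argument applies to the compact positive operator $A^*$.

If $A$ is only peripherally Riesz, with peripheral projection $P$, then $I-A$ is invertible on $\ker P$. Thus $(I-P)z_j\to0$, and $(z_j)$ again has a convergent subsequence because $P$ has finite rank. The same holds for $A^*$.

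Finally, a nonnegative matrix $A$ with $r(A)=0$ is nilpotent. For any $y>0$, the last nonzero term of $y,Ay,A^2y,\dots$ is a positive eigenvector for $0$. The same applies to the transpose. ∎

## References

1. Y. A. Abramovich and C. D. Aliprantis, *An Invitation to Operator Theory*, Graduate Studies in Mathematics 50, Amer. Math. Soc., 2002.
2. R. Drnovšek, Common invariant subspaces for collections of operators, *Integral Equations Operator Theory* 39 (2001), 253–266.
3. R. Drnovšek, Once more on positive commutators, *Studia Math.* 211 (2012); arXiv:1211.0812.
4. N. Dunford and J. T. Schwartz, *Linear Operators, Part I*, Interscience, 1958.
5. N. Gao, On commuting and semi-commuting positive operators, *Proc. Amer. Math. Soc.* 142 (2014); arXiv:1208.3495. Numbering follows the arXiv version.
6. N. Gao and V. G. Troitsky, Irreducible semigroups of positive operators on Banach lattices, arXiv:1208.3498.
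7. M. Kandić and K. Šivic, On the positive commutator in the radical, arXiv:1405.4988.
8. M. G. Krein and M. A. Rutman, Linear operators leaving invariant a cone in a Banach space, *Uspekhi Mat. Nauk* 3 (1948), no. 1, 3–95.
9. A. J. Michaels, Hilden's simple proof of Lomonosov's invariant subspace theorem, *Adv. Math.* 25 (1977), 56–58.
10. B. de Pagter, Irreducible compact operators, *Math. Z.* 192 (1986), 149–153.
11. H. Radjavi, The Perron–Frobenius theorem revisited, *Positivity* 3 (1999), 317–331.
12. H. H. Schaefer, *Banach Lattices and Positive Operators*, Springer, 1974.
13. Yu. V. Turovskii, Volterra semigroups have invariant subspaces, *J. Funct. Anal.* 162 (1999), 313–322.
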